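\documentclass[pre]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Exact solitary waves of the Euler equations with phase and amplitude controlled by bottom leakage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukherjee and Janaki found, within a forced KdV approximation, that leakage through the bed of a channel can modulate the phase of a solitary wave at constant amplitude. We prove that such waves exist as exact solutions of the full water wave equations, for all time, without radiation and without any smallness of the amplitude. A long wave can follow exactly any smooth, slowly varying laws for the speed and the height of its crest, provided the square of the speed stays above $2g$ times the height. This bound is sharp. For an analytic phase and a constant amplitude the solution is given in parametric closed form. The forced KdV solitons are recovered with an error that is uniform over infinite time.
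\end{abstract}

\maketitle

\begin{center}{\bf 1. Introduction}\end{center}

Weakly nonlinear long waves on a layer of water obey the KdV equation \cite{kdv}, and a moving pressure or an uneven bed adds a forcing term to it \cite{wu}. Mukherjee and Janaki \cite{mj} showed formally that a forced KdV equation also arises when water leaks through a flat bed with a prescribed vertical velocity $C(x,t)$. Their most general solution is a $\sech^2$ wave of constant amplitude whose phase contains an arbitrary function of time. It is driven by a leakage that travels with the wave. With Kundu they later used a feedback leakage to damp the amplitude \cite{mjk}. Forced KdV solitons of variable speed are also discussed by Ermakov and Stepanyants \cite{es}, and bottom motions that generate a desired wave were optimized for a BBM type model in Ref.~\cite{ndz}.

All these results concern model equations. Justification theorems, such as that of Iguchi for an uneven bed \cite{iguchi}, give an approximation over a long but finite time. They do not decide whether a modulated wave can last indefinitely without shedding radiation. For the full equations, exact controllability is known for small periodic gravity-capillary waves driven by a surface pressure over a finite time \cite{abh,zhu,hp}. Control by injection through a wall has been studied for the linear sloshing problem \cite{fl}.

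Leakage differs from a surface pressure because it does not appear in the Bernoulli condition. Once the motion of the surface is prescribed, the surface particles slide on it like beads on a wire, whatever happens at the bed. An accelerating hump will in general leave them in motion behind it. A solitary wave must therefore change its shape so that every particle returns to rest.

In this work we show that this can be arranged exactly. The main result is Theorem~\ref{thm:main}. It gives a single humped, exponentially localized solution of the Euler equations, defined for all time, whose crest has a prescribed position and a prescribed height at every instant. The wave must be long and the modulation slow, but the ratio of height to depth is arbitrary. The remaining condition is that the square of the speed exceeds $2g$ times the height by a fixed margin. This is the bound of Stokes for steady waves, and Theorem~\ref{thm:stokes} shows that it is also necessary for slow modulations, apart from the margin. To our knowledge, exact solitary waves of variable speed have not been obtained before for the Euler equations with leakage.

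Several ideas are borrowed. Choosing the surface motion first and continuing the potential downwards is the classical inverse method \cite{wl}, developed for unsteady flows by John \cite{john} and Longuet-Higgins \cite{lh}. Our closed form solution is an envelope construction in the spirit of Monge, although we have not found its formulas in the literature. For smooth modulations we use the Nash--Moser theorem \cite{hamilton}. The linearized equation is inverted without integration, as in the method of Nash and Gromov for underdetermined equations \cite{gromov}, with the help of the good unknown of water wave theory \cite{lannes}.

Section 2 is organized by increasing generality of the modulation. Section 2.1 reduces the surface conditions to one equation, and section 2.2 recovers the leakage from its solutions. The limiting wave is constructed in section 2.3. Section 2.4 treats an analytic speed with constant amplitude, and section 2.5 treats smooth speed and amplitude. The forced KdV regime is examined in section 2.6. Section 2.7 identifies modulations that no leakage can produce. Conclusive remarks follow.

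\begin{center}{\bf 2. Derivation of exact solitary waves over a leaking bed}\end{center}

We consider two dimensional potential flow of an inviscid, incompressible fluid without surface tension, in a channel of undisturbed depth $h$. The vertical velocity at the bed $y=0$ is $C(x,t)$. As in Ref.~\cite{mj}, the flow remains irrotational where water enters.

\begin{center}{\bf 2.1 Scaling of variables}\end{center}

Let $l$ be a horizontal length, let $\delta=h/l$, and let $\epsilon h$ be a unit of elevation. The number $\epsilon>0$ need not be small. We measure $x$, $y$ and $t$ in units of $l$, $h$ and $l/\sqrt{gh}$. The elevation $\eta$, the potential $\phi$ and the leakage $C$ are measured in units of $\epsilon h$, $\epsilon l\sqrt{gh}$ and $\epsilon\delta\sqrt{gh}$. The exact equations are
\begin{align}
\delta^2\phi_{xx}+\phi_{yy}&=0, && 0<y<1+\epsilon\eta, \label{lap}\\
\eta_t+\epsilon\phi_x\eta_x&=\delta^{-2}\phi_y, && y=1+\epsilon\eta, \label{kin}\\
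\phi_t+\eta+\tfrac{\epsilon}{2}\left(\phi_x^2+\delta^{-2}\phi_y^2\right)&=0, && y=1+\epsilon\eta, \label{ber}\\
\phi_y&=\delta^2C, && y=0. \label{bed}
\end{align}
Put $\mu=\epsilon\delta^2$ and $\kappa=\epsilon\mu$. Let $\psi$, $V$ and $B$ be the surface values of $\phi$, $\phi_x$ and $\delta^{-2}\phi_y$. By the chain rule, (\ref{kin}) and (\ref{ber}) become
\begin{equation}
B=\eta_t+\epsilon V\eta_x,\qquad
d\psi=V\,dx+\mu B\,d\eta-\left(\eta+\tfrac{\epsilon}{2}V^2+\tfrac{\mu}{2}B^2\right)dt .
\label{forms}
\end{equation}
Equivalently,
\begin{equation}
B=\frac{\eta_t+\epsilon\eta_x\psi_x}{1+\kappa\eta_x^2},\qquad V=\psi_x-\mu B\eta_x,
\label{BV}
\end{equation}
and $\eta,\psi$ satisfy the surface form of the Bernoulli equation \cite{cs},
\begin{equation}
F_\mu(\eta,\psi)\equiv\psi_t+\eta+\frac{\epsilon}{2}\psi_x^2
-\frac{\mu}{2}\,\frac{(\eta_t+\epsilon\eta_x\psi_x)^2}{1+\kappa\eta_x^2}=0 .
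\label{F}
\end{equation}

The crest is to be at $x=X(t)$ and to have height $a(t)$. We write
\[
c=X',\qquad \sigma=x-X(t),\qquad S=\sech^2\sigma,\qquad T=\tanh\sigma .
\]
A subscript $t$ is a derivative at fixed $x$, and a dot is a derivative at fixed $\sigma$. Thus $f_t=\dot f-cf_\sigma$. The letter $M$ denotes a constant that may change from line to line.

By a \emph{controlled solitary wave with crest $(X,a)$} we mean a smooth solution $(\eta,\phi,C)$ of (\ref{lap})--(\ref{bed}), defined for all real $x$ and $t$, with the following properties.
\begin{enumerate}
\item[(i)] $\eta(X(t),t)=a(t)$, $\eta>0$, and $\sigma\eta_x<0$ for $\sigma\ne0$.
\item[(ii)] $|\phi|\le M$ and $|\eta|+|\nabla\phi|+|C|\le Me^{-2|\sigma|}$, with $M$ independent of $t$.
\item[(iii)] The pressure below the surface exceeds the atmospheric pressure.
\end{enumerate}
Property (ii) excludes any radiation, shelf or wake.

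For $0<r\le1/2$, let $\A_r$ be the space of smooth functions $f(\sigma,t)$ on $|\im\sigma|<r$, $t\in\mathbb R$, which are holomorphic in $\sigma$, real for real $\sigma$, and have finite norms
\[
\|f\|_j=\max_{i+i'\le j}\,\sup\big|\partial_\sigma^{i}\partial_t^{i'}f\big|,\qquad j=0,1,2,\dots
\]
In this strip $|S|$ is comparable to $e^{-2|\re\sigma|}$, and $T$ vanishes only at $\sigma=0$. We write $S\A_r$ for the space of products $Sf$, with the norms $\|f\|_j$. It is closed under differentiation and under multiplication by elements of $\A_r$.

\begin{center}{\bf 2.2 Recovery of the leakage from the surface motion}\end{center}

Suppose that $c$ and all its derivatives are bounded, and that $\epsilon\le\epsilon_1$. Let $\eta\in S\A_r$ and $\psi\in\A_r$ solve (\ref{F}), with $\psi_x\in S\A_r$ and with $\eta>0$ on the real axis. At each time we regard these as holomorphic functions of $x$. For small $\delta$, equation (\ref{BV}) gives $V,B\in S\A_r$.

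Take $\delta$ so small that $\delta\epsilon|\eta_x|\le1/2$ and $\delta|1+\epsilon\eta|\le r/4$ in the strip. For $|\im z|<r/2$ the equation
\begin{equation}
\alpha+i\delta\big(1+\epsilon\eta(\alpha,t)\big)=z
\label{alpha}
\end{equation}
is then a contraction problem on $|\im\alpha|\le3r/4$. Its solution $\alpha(z,t)=z+O(\delta)$ is holomorphic in $z$ and smooth in $t$. The points $z=x+i\delta y$ of the fluid lie in $|\im z|<r/2$, and on the free surface $\alpha=x$. Define
\begin{equation}
\Omega(z,t)=\psi(\alpha,t)-i\delta\int_{X(t)}^{\alpha}\eta_t(\alpha',t)\,d\alpha',\qquad
\phi=\re\Omega(x+i\delta y,t).
\label{Omega}
\end{equation}
Then $\phi$ is bounded, satisfies (\ref{lap}), and equals $\psi$ on the surface. From (\ref{BV}),
\[
(V-i\delta B)(1+i\delta\epsilon\eta_x)=\psi_x-i\delta\eta_t ,
\]
and therefore
\[
\phi_x-i\delta^{-1}\phi_y=\Omega_z=V(\alpha,t)-i\delta B(\alpha,t).
\]
On the surface this gives $\phi_x=V$ and $\phi_y=\delta^2B$, so (\ref{kin}) and (\ref{ber}) hold. On the bed it gives (\ref{bed}) with
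\begin{equation}
C(x,t)=\re B(\alpha,t)-\delta^{-1}\im V(\alpha,t),\qquad \alpha=\alpha(x,t).
\label{C}
\end{equation}

Since $V$ is real on the real axis and $\im\alpha=O(\delta)$, we have $\phi_x=O(S)$ and $\phi_y=O(\delta^2S)$ throughout the fluid. The same bounds hold for their derivatives in $x$ and $t$. This proves (ii). The pressure excess, in hydrostatic units, is
\[
\Pi=1-y-\epsilon\phi_t-\tfrac{\epsilon^2}{2}\left(\phi_x^2+\delta^{-2}\phi_y^2\right).
\]
It vanishes on the surface, and
\[
\Pi_y=-1-\epsilon\phi_{yt}-\epsilon^2(\phi_x\phi_{xy}-\phi_y\phi_{xx})=-1+O(\delta^2)<0 .
\]
This proves (iii). We have obtained the following.

\begin{lemma}\label{lem:bed}
Let $\eta,\psi$ be as above. If $\delta$ is small enough, depending only on $r$, $\epsilon_1$ and bounds for $c$, $\eta$ and $\psi$ in the stated norms, then (\ref{Omega}) and (\ref{C}) define an exact solution of (\ref{lap})--(\ref{bed}) with properties (ii) and (iii).
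\end{lemma}

It remains to solve (\ref{F}) for all time with the required crest and decay.

\begin{center}{\bf 2.3 The limiting wave}\end{center}

Fix positive numbers $\gamma,\epsilon_1,A_0,A_1,\dots$. We call the data $(\epsilon,c,a)$ \emph{admissible} if $0<\epsilon\le\epsilon_1$ and, for all $t$,
\begin{equation}
c>0,\qquad a\ge\gamma,\qquad c^2-2\epsilon a\ge\gamma^2,\qquad |c^{(j)}|+|a^{(j)}|\le A_j\quad(j\ge0).
\label{adm}
\end{equation}
The rate of modulation is measured by
\[
\nu=\sup_t\big(|c'|+|a'|+|c''|+|a''|\big).
\]
Set
\[
q=\sqrt{c^2-2\epsilon a},\qquad u=\frac{2a}{c+q}.
\]
Then $c-\epsilon u=q$, $cu-\epsilon u^2/2=a$ and $\gamma/A_0\le u\le A_0/\gamma$. Further, let
\[
\Gamma=\inf_t u,\qquad k=1+\frac{2A_0^2}{\gamma^2},\qquad r=\frac1k,\qquad
\lambda=\frac{u/\Gamma-1}{k-1}\in[0,\tfrac12],\qquad n=\frac{u'}{q}.
\]
We define
\begin{equation}
W=\Gamma\big[(1-\lambda)\tanh\sigma+\lambda\tanh k\sigma\big]+\tfrac12\,n\,T^2S,
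\label{W}
\end{equation}
\begin{equation}
U=W_\sigma,\qquad H=-W_t-\tfrac{\epsilon}{2}U^2=cU-\tfrac{\epsilon}{2}U^2-\dot W .
\label{H}
\end{equation}
By construction $F_0(H,W)=0$. The limits $W(\pm\infty,t)=\pm\Gamma$ do not depend on time, and this is what removes the wake. Indeed $\tanh k\sigma-\tanh\sigma\in S\A_r$. Hence $W\in\A_r$ and $U,\dot W,H\in S\A_r$, with bounds that are uniform over the admissible data.

At $\sigma=0$ we have $W=0$, $U=u$ and $U_\sigma=n$. Therefore
\begin{equation}
H(0,t)=cu-\tfrac{\epsilon}{2}u^2=a,\qquad H_\sigma(0,t)=qn-u'=0 .
\label{crest}
\end{equation}

To see that $H$ has no other critical point, take $\sigma$ real and put
\[
U_0=\Gamma\big[(1-\lambda)S+\lambda k\sech^2k\sigma\big],\qquad H_0=cU_0-\tfrac{\epsilon}{2}U_0^2,\qquad H_1=H-H_0 .
\]
We have $0<U_0\le u$ and $-U_{0\sigma}/T\ge2\Gamma(1-\lambda)S\ge\Gamma S$. It follows that
\[
-H_{0\sigma}/T=-(c-\epsilon U_0)U_{0\sigma}/T\ge\gamma\Gamma S .
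\]
Every term of $H_1$ contains one of $n$, $n'$, $\lambda'$. Hence $|H_{1\sigma}|+|H_{1\sigma\sigma}|\le M\nu S$ for $\nu\le1$. By (\ref{crest}), $H_{1\sigma}$ vanishes at $\sigma=0$, so $|H_{1\sigma}|\le M\nu|T|S$. There is thus a number $\nu_0>0$, depending only on $\gamma$, $\epsilon_1$ and $A_0$, such that
\begin{equation}
-\frac{H_\sigma}{TS}\ge\frac{\gamma^2}{2A_0}\qquad\text{for real }\sigma\ne0,\text{ whenever }\nu\le\nu_0 .
\label{hump}
\end{equation}

\begin{center}{\bf 2.4 Speed is an analytic function of $t$ and amplitude is constant}\end{center}

We first solve the surface conditions in terms of an arbitrary function $W(\xi,\tau)$. Put
\[
U=W_\xi,\qquad H=-W_\tau-\tfrac{\epsilon}{2}U^2,\qquad R=H_\tau+\epsilon UH_\xi .
\]
Let $B$ be the following root of the quadratic equation $(R-B)(1-\kappa U_\xi B)=\kappa H_\xi^2B$:
\begin{equation}
B=\frac{2R}{Q+\sqrt{Q^2-4\kappa U_\xi R}},\qquad Q=1+\kappa\big(U_\xi R+H_\xi^2\big).
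\label{root}
\end{equation}
Define
\begin{equation}
\begin{gathered}
x=\xi-\kappa UB,\qquad t=\tau-\mu B,\qquad \eta=H-\tfrac{\mu}{2}B^2,\\
V=U,\qquad \psi=W+\mu B\left(H-\tfrac{\epsilon}{2}U^2\right)-\tfrac{\mu^2}{3}B^3 .
\end{gathered}
\label{param}
\end{equation}
Geometrically, each pair $(\xi,\tau)$ labels a freely falling particle that reaches its greatest elevation $H$ at position $\xi$ and time $\tau$. The free surface is the envelope of these trajectories.

We check (\ref{forms}). Let $E=H+\epsilon U^2/2$. Then $dW=U\,d\xi-E\,d\tau$ and $E=\eta+\epsilon V^2/2+\mu B^2/2$. Both $d\psi$ and $U\,dx+\mu B\,d\eta-E\,dt$ are equal to
\[
U\,d\xi-E\,d\tau+\mu\left(H-\tfrac{\epsilon}{2}U^2\right)dB+\mu B\,(dH-\epsilon U\,dU)-\mu^2B^2\,dB .
\]
This is the second relation in (\ref{forms}). For the first, put $\omega=d\xi-\epsilon U\,d\tau$ and use $U_\tau+\epsilon UU_\xi=-H_\xi$. We find
\begin{align*}
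d\eta-B\,dt&=dH-B\,d\tau=H_\xi\,\omega+(R-B)\,d\tau,\\
dx-\epsilon U\,dt&=\omega-\kappa B\,dU=(1-\kappa U_\xi B)\,\omega+\kappa BH_\xi\,d\tau .
\end{align*}
The quadratic equation says that these two forms are proportional. Hence, wherever $(x,t)$ are coordinates and $\kappa U_\xi B\ne1$,
\begin{equation}
\eta_x=\frac{H_\xi}{1-\kappa U_\xi B},\qquad \eta_t=B-\epsilon U\eta_x .
\label{slope}
\end{equation}
So (\ref{param}) solves (\ref{forms}), and with it (\ref{F}), exactly.

\bigskip
{\bf 2.4.1 Solitary wave solution}
\medskip

Take admissible data with $\nu\le\nu_0$ and constant $a$. Assume that $c$ extends to a bounded holomorphic function in a strip about the real $t$ axis. In (\ref{param}) we use the function (\ref{W}), with $(\sigma,t)$ replaced by $(\zeta,\tau)$, where $\zeta=\xi-X(\tau)$.

The functions $q,u,\lambda,n$ are holomorphic and bounded in a narrower strip. For small $\mu$, the functions $W,U,H,B$ are therefore holomorphic and bounded on a set $|\im\zeta|<r$, $|\im\tau|<\rho$. The last three are $O(e^{-2|\re\zeta|})$ there. Since $a$ is constant, (\ref{crest}) gives $R=0$ at $\zeta=0$. Thus $B=0$ at $\zeta=0$, and $B=O(|\zeta|)$.

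In the frame of the crest the change of variables is
\[
\sigma=\zeta-\kappa UB+X(\tau)-X(\tau-\mu B),\qquad t=\tau-\mu B .
\]
It differs from the identity by $O(\mu|B|)$. For small $\mu$, the Cauchy estimates and the contraction principle give a holomorphic inverse on $|\im\sigma|<r/2$, $|\im t|<\rho/2$, which is real at real points. Hence $\eta,\psi_x\in S\A_{r/4}$ and $\psi\in\A_{r/4}$, with bounds independent of $\mu$.

The line $\zeta=0$ is fixed pointwise, so $\eta(X(t),t)=a$. For real $\zeta$ we have $\sigma=\zeta+O(\mu|\zeta|)$, and (\ref{slope}) with (\ref{hump}) gives $\sigma\eta_x<0$ for $\sigma\ne0$. As $\eta$ tends to zero at infinity, it is positive. Lemma~\ref{lem:bed} now yields the following result.

\begin{theorem}\label{thm:closed}
Let the data be admissible with $\nu\le\nu_0$. Let $a$ be constant, and let $c$ be bounded and holomorphic in a strip about the real axis. For every sufficiently small $\delta$, formulas (\ref{W}), (\ref{root}), (\ref{param}), (\ref{Omega}) and (\ref{C}) give a controlled solitary wave with crest $(X,a)$.
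\end{theorem}

For example, $c=c_1+c_2\tanh st$, with $c_1-|c_2|>\sqrt{2\epsilon a}$ and small $s$, carries a wave from one speed to another at exactly constant height. The choice $c=c_1+c_2\cos st$ modulates its phase periodically for ever.

\begin{center}{\bf 2.5 Speed and amplitude are both smooth functions of $t$}\end{center}

Formula (\ref{param}) evaluates $c$ at complex times when $x$ is complex, so it cannot be used for a speed that is merely smooth. We now perturb the limiting wave instead. The last term of (\ref{F}) contains derivatives of $\eta$, so ordinary iteration loses derivatives. We use the following form of the Nash--Moser theorem (Ref.~\cite{hamilton}, Theorem III.1.1.3).

\begin{quote}
Let $\Phi$ be a smooth tame map from an open subset of a tame Fr\'echet space into a tame Fr\'echet space. If the derivative of $\Phi$ has a smooth tame family of right inverses, then $\Phi$ is locally surjective, and near any point it has a smooth tame right inverse.
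\end{quote}

To obtain uniform constants we treat all admissible data at once. In this subsection an element of $\A=\A_r$ is a family of functions indexed by the admissible triples $(\epsilon,c,a)$, and the supremum in $\|\cdot\|_j$ also runs over this index. No continuity in the index is required.

The space $\A$ is tame. To see this, take a Littlewood--Paley decomposition $f=\sum_i\chi_i*f$ in the real variables $(\re\sigma,t)$, with real even kernels and with frequencies of size $e^i$. Convolution preserves holomorphy and reality, and $\|\chi_i*f\|_0\le M_je^{-ij}\|f\|_j$. So $f\mapsto(\chi_i*f)$ is a tame map into the exponentially decreasing sequences in the Banach space of bounded continuous families that are holomorphic in $\sigma$ and real for real $\sigma$. A tame left inverse is $(f_i)\mapsto\sum_i\tilde\chi_i*f_i$, where $\tilde\chi_i$ are the usual kernels of slightly wider spectrum. This is the definition of a tame space in Ref.~\cite{hamilton}.

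Derivatives, products, reciprocals of functions bounded away from zero, and restriction to $\sigma=0$ are smooth tame operations on $\A$, by the Leibniz rule and the interpolation inequalities. The linear map
\begin{equation}
f\mapsto T^{-2}\big[f-f(0,t)-f_\sigma(0,t)\,T\big]
\label{div}
\end{equation}
is also tame. For it one uses the Leibniz rule outside the disc $|\sigma|<r/2$ and the maximum principle inside.

We look for a solution of the form
\begin{equation}
\eta=H+T^2S\,m_1,\qquad \psi=W+S\,m_2,\qquad m_1,m_2\in\A .
\label{ansatz}
\end{equation}
The factor $T^2$ keeps the position and the height of the crest unchanged. Regard $\mu$ as an independent real parameter, with $\kappa=\epsilon\mu$, and set
\[
\Phi(m_1,m_2,\mu)=\big(S^{-1}F_\mu(\eta,\psi),\ \mu\big).
\]
This is a smooth tame map from a neighbourhood of the origin in $\A\times\A\times\mathbb R$ into $\A\times\mathbb R$, and $\Phi(0,0,0)=(0,0)$.

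Let $B$ and $V$ be given by (\ref{BV}). Put $v=c-\epsilon V$ and
\[
\D f=f_t+\epsilon Vf_x=\dot f-vf_\sigma .
\]
At the origin, $v(0,t)=q\ge\gamma$. We shrink the neighbourhood so that
\[
\sup|\kappa\eta_x^2|<\tfrac12,\qquad \sup|\mu\,\D B|<\tfrac12,\qquad \inf v(0,t)>\tfrac{\gamma}{2}.
\]

The function $F_\mu$ is the stationary value, with respect to $B$, of
\[
\psi_t+\eta+\tfrac{\epsilon}{2}\psi_x^2-\mu B(\eta_t+\epsilon\eta_x\psi_x)+\tfrac{\mu}{2}B^2(1+\kappa\eta_x^2).
\]
We may therefore hold $B$ fixed when differentiating. The derivative of $F_\mu$ in the direction $(\hat\eta,\hat\psi)$ is
\begin{equation}
L(\hat\eta,\hat\psi)=\D\hat\psi-\mu B\,\D\hat\eta+\hat\eta
=\D\big(\hat\psi-\mu B\hat\eta\big)+(1+\mu\,\D B)\,\hat\eta .
\label{lin}
\end{equation}

Given $f\in S\A$, we must solve $L=f$ with $\hat\eta\in T^2S\A$ and $\hat\psi\in S\A$. Define
\[
\beta_1=-\frac{f}{v}\bigg|_{\sigma=0},\qquad
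\beta_2=\frac{\beta_1'-v_\sigma\beta_1-f_\sigma}{v}\bigg|_{\sigma=0},\qquad
\hat\psi_1=\beta_1TS+\tfrac12\beta_2T^2S .
\]
Since $\hat\psi_1=\beta_1\sigma+\beta_2\sigma^2/2+O(\sigma^3)$, the function $f-\D\hat\psi_1$ vanishes at $\sigma=0$ together with its first derivative. By (\ref{div}) it lies in $T^2S\A$. Now take
\begin{equation}
\hat\eta=\frac{f-\D\hat\psi_1}{1+\mu\,\D B},\qquad \hat\psi=\hat\psi_1+\mu B\hat\eta .
\label{inv}
\end{equation}
Equation (\ref{lin}) shows that $L(\hat\eta,\hat\psi)=f$. A prescribed increment $\hat\mu$ of the parameter is accommodated by replacing $f$ with $f-\hat\mu\,\partial_\mu F_\mu$, which is again in $S\A$.

Only the smooth tame operations listed above enter (\ref{inv}). The Nash--Moser theorem therefore applies. Evaluating the right inverse of $\Phi$ at $(0,\mu)$ gives a smooth curve $\mu\mapsto(m_1,m_2)$ through the origin along which (\ref{F}) holds. For some $\mu_0>0$ it follows that
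\begin{equation}
\|m_1\|_j+\|m_2\|_j\le M_j|\mu|,\qquad |\mu|\le\mu_0,\quad j\ge0 .
\label{mbound}
\end{equation}

\bigskip
{\bf 2.5.1 Nature of the solution}
\medskip

For given data with $\nu\le\nu_0$, put $\mu=\epsilon\delta^2$. By (\ref{crest}) and (\ref{ansatz}), $\eta=a$ at $\sigma=0$. By (\ref{mbound}), $|(T^2Sm_1)_\sigma|\le M\mu|T|S$ on the real axis. Hence (\ref{hump}) gives $\sigma\eta_x<0$ for $\sigma\ne0$ when $\delta$ is small, and then $\eta>0$. Lemma~\ref{lem:bed} completes the proof of the main result.

\begin{theorem}\label{thm:main}
Fix $\gamma,\epsilon_1,A_0,A_1,\dots$ There exist $\nu_0>0$ and $\delta_0>0$ with the following property. For all data satisfying $0<\epsilon\le\epsilon_1$, (\ref{adm}) and $\nu\le\nu_0$, and for every $0<\delta\le\delta_0$, the Euler equations (\ref{lap})--(\ref{bed}) have a controlled solitary wave with crest $(X,a)$. Its leakage is given by (\ref{C}). Moreover $\eta-H$ and $\psi-W$ are $O(\epsilon\delta^2)$ in every norm of $S\A_r$. All constants are uniform over these data and over $\delta$.
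\end{theorem}

In particular, fix any $\epsilon>0$. Let $c_0>0$ and $a_0$ be smooth functions that are bounded together with all their derivatives, and suppose that
\begin{equation}
\inf a_0>0,\qquad \inf\,(c_0^2-2\epsilon a_0)>0 .
\label{cond}
\end{equation}
Then the laws $c=c_0(st)$ and $a=a_0(st)$ are followed exactly for all sufficiently small $s$ and $\delta$, with a bound on $\psi$ that does not depend on $s$.

In physical units, $c^2>2\epsilon a$ says that the square of the speed exceeds $2g$ times the height. The wave may thus be slower than $\sqrt{gh}$, or many times higher than the depth. Neither is possible for a solitary wave over an impermeable bed \cite{survey}.

\begin{center}{\bf 2.6 The forced KdV regime}\end{center}

We now take the scaling of Ref.~\cite{mj},
\[
\epsilon=\delta^2,\qquad a=\tfrac43,\qquad X=t+P(\theta),\qquad \theta=\delta^2t/6 .
\]
Here $P$ is any smooth function whose derivatives of all positive orders are bounded. Then $c=1+\delta^2P'/6$ and $\nu=O(\delta^4)$. For small $\delta$ these data are admissible with fixed constants, so Theorem~\ref{thm:main} applies.

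We have $u,\Gamma=4/3+O(\delta^2)$ and $\lambda=O(\delta^2)$. The functions $c'$, $\lambda'$, $n$ and their derivatives are $O(\delta^4)$, and $\mu=\delta^4$. Equations (\ref{W}), (\ref{H}) and (\ref{mbound}) give, in every norm of $S\A_r$,
\[
\eta=\tfrac43S+O(\delta^2),\qquad \dot\eta=O(\delta^4),\qquad \eta=cV-\tfrac{\delta^2}{2}V^2+O(\delta^4).
\]
Consequently
\begin{equation}
V=(2-c)\eta+\tfrac{\delta^2}{2}\eta^2+O(\delta^4),\qquad B=-c\eta_x+\delta^2\eta\eta_x+O(\delta^4).
\label{VBexp}
\end{equation}
On the bed, (\ref{alpha}) gives $\re\alpha=x+O(\delta^4)$ and $\im\alpha=-\delta\big(1+\delta^2\eta(x,t)\big)+O(\delta^5)$. Taylor expansion of (\ref{C}), followed by (\ref{VBexp}), yields
\begin{align}
C&=B-\tfrac{\delta^2}{2}B_{xx}+(1+\delta^2\eta)V_x-\tfrac{\delta^2}{6}V_{xxx}+O(\delta^4S)\nonumber\\
&=2(1-c)\eta_x+3\delta^2\eta\eta_x+\tfrac{\delta^2}{3}\eta_{xxx}+O(\delta^4S).
\label{Cexp}
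\end{align}

\bigskip
{\bf 2.6.1 Nature of the solution}
\medskip

In (\ref{Cexp}) we have $(1-c)\eta_x=\eta_t+\eta_x+O(\delta^4S)$. We may also insert $\eta=\tfrac43S+O(\delta^2)$ and use $S'''=4S'-12SS'$ and $S'=-2ST$. This proves the following.

\begin{theorem}\label{thm:kdv}
For every such $P$ and all sufficiently small $\delta$, the Euler equations have a controlled solitary wave whose crest is exactly at $x=t+P(\delta^2t/6)$ and has exactly the height $4/3$. Uniformly for all real $x$ and $t$,
\begin{gather*}
\eta=\tfrac43\sech^2\sigma+O(\delta^2e^{-2|\sigma|}),\\
C=\tfrac89\,\delta^2\,\big(P'(\theta)-4\big)\sech^2\sigma\,\tanh\sigma+O(\delta^4e^{-2|\sigma|}),\\
\eta_t+\eta_x+\tfrac32\delta^2\eta\eta_x+\tfrac{\delta^2}{6}\eta_{xxx}=\tfrac12C+O(\delta^4e^{-2|\sigma|}).
\end{gather*}
\end{theorem}

The last line is the forced KdV equation of section 2.5 of Ref.~\cite{mj}. The leading term of $\tfrac32\eta$ is the phase modulated soliton found there, with $P$ equal to the sum of its linear phase and its arbitrary function. The factor $8/9$ in the leakage also follows by substituting that soliton directly into the forced KdV equation. It replaces the factor $-2$ printed in Ref.~\cite{mj}.

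\begin{center}{\bf 2.7 Modulations that no leakage can produce}\end{center}

The two results of this subsection use only (\ref{F}). They therefore hold for every leakage.

\bigskip
\noindent{\bf Case (a): The crest is too slow}
\medskip

Consider a $C^1$ solution of (\ref{F}) with $|\psi|\le M$ and with a crest of height $a(t)$ at $X(t)$, where $X$ and $a$ are $C^1$. At the crest, $\eta_x=0$ and $\eta_t=a'$. Hence
\[
\frac{d}{dt}\psi(X(t),t)=c\psi_x-\frac{\epsilon}{2}\psi_x^2-a+\frac{\mu}{2}a'^2\le\frac{c^2+\kappa a'^2}{2\epsilon}-a .
\]
Integration gives
\begin{equation}
\int_{t_1}^{t_2}\big(2\epsilon a-c^2-\kappa a'^2\big)\,dt\le4\epsilon M\qquad\text{for all }t_1<t_2 .
\label{mean}
\end{equation}
If $c=c_0(st)$ and $a=a_0(st)$, this says that the integral of $2\epsilon a_0-c_0^2-\kappa s^2a_0'^2$ over any interval is at most $4\epsilon Ms$. Letting $s\to0$, we obtain the converse of Theorem~\ref{thm:main}.

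\begin{theorem}\label{thm:stokes}
Every such solution satisfies (\ref{mean}). If the laws $c_0(st)$ and $a_0(st)$ are realized along a sequence $s\to0$, with $\epsilon$ fixed and with $\delta$ and $\sup|\psi|$ bounded, then $c_0^2\ge2\epsilon a_0$ everywhere.
\end{theorem}

Thus the second condition in (\ref{cond}) is sharp, apart from the case of equality. In particular, a wave of fixed height and bounded potential cannot be stopped or reversed arbitrarily slowly. The reversal described in Ref.~\cite{mj} is for a uniform leakage, under which the whole water level falls, and it lies outside this class.

\bigskip
\noindent{\bf Case (b): The profile is rigid}
\medskip

The forced KdV soliton keeps its shape exactly, whereas our profiles change with the speed. We show that some change is unavoidable.

Let $\eta=N(\sigma)$ and $\psi=\Psi(\sigma,t)$ be a $C^1$ solution of (\ref{F}) for all time, with $X$ of class $C^1$, $N\ge0$ and $N\not\equiv0$. Assume that
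\begin{equation}
|N|+|N'|+|\Psi_\sigma|\le Me^{-|\sigma|},\qquad c-\epsilon\Psi_\sigma\ge\gamma>0,\qquad
\lim_{t\to\pm\infty}c=c_\pm>\sqrt{2\epsilon\max N}.
\label{rigid}
\end{equation}
The second condition means that the wave overtakes every surface particle. With $w=1+\kappa N'^2$, equation (\ref{F}) reads
\[
\dot\Psi=G(\sigma,\Psi_\sigma,c),\qquad G(\sigma,p,c)=\frac{c^2}{2\epsilon}-N-\frac{(c-\epsilon p)^2}{2\epsilon w}.
\]
The right side is $O(e^{-|\sigma|})$. So the limits $\Psi(\pm\infty,t)$ do not depend on $t$, and by (\ref{rigid}) they are approached uniformly in $t$. Their difference $J=\int\Psi_\sigma\,d\sigma$ is the conserved circulation along the surface.

For a constant $c>\sqrt{2\epsilon\max N}$, the equation $G=0$ has the decaying solution
\[
p_c=\epsilon^{-1}\Big(c-\sqrt{(c^2-2\epsilon N)\,w}\Big).
\]
We have $\partial_cp_c\le0$, with strict inequality where $N>0$. Hence $J(c)=\int p_c\,d\sigma$ is strictly decreasing.

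Put $m=\Psi-\int_0^\sigma p_{c_+}$. Subtracting $G(\sigma,p_{c_+},c_+)=0$ from the equation for $\Psi$ gives
\[
\dot m-b\,m_\sigma=O\big(|c-c_+|\,e^{-|\sigma|}\big),\qquad b=\frac{2c-\epsilon\Psi_\sigma-\epsilon p_{c_+}}{2w}.
\]
For $t\ge t_0$, with $t_0$ large, the continuous function $b$ lies between two positive constants. Follow a curve $d\sigma/dt=-b$ that starts from $\sigma=\Lambda$ at time $t_0$, until it reaches $\sigma=-\Lambda$. Along it $m$ changes by at most $M\sup_{t\ge t_0}|c-c_+|$, with $M$ independent of $\Lambda$ and $t_0$. Letting $\Lambda\to\infty$ and then $t_0\to\infty$ gives $J=J(c_+)$. The same argument, with curves traced backwards from large negative times, gives $J=J(c_-)$. Strict monotonicity now proves the following.

\begin{theorem}\label{thm:rigid}
A wave of rigid profile that satisfies (\ref{rigid}) has $c_+=c_-$.
\end{theorem}

When $P'$ has different limits at $\pm\infty$, the correction to the $\sech^2$ profile in Theorem~\ref{thm:kdv} must therefore depend on time. The phase and the amplitude of such a forced KdV soliton can be reproduced exactly, but its rigid shape cannot.

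\begin{center}{\bf Conclusive remarks}\end{center}

Phase modulation of a solitary wave by bottom leakage is an exact property of the Euler equations. The position and the height of the crest can be prescribed independently for all time, at any ratio of height to depth, and the wave leaves the water behind it at rest. For slow modulations of long waves, the threshold is the bound of Stokes. When the amplitude is constant and the speed is analytic, the surface is given by the elementary formulas (\ref{root}) and (\ref{param}). In the weakly nonlinear regime the solutions stay close to the forced KdV solitons for all time.

Some questions remain. The leakage obtained here travels with the wave and decays exponentially, but it is not confined to a fixed part of the bed. We have not studied the stability of the waves, computed the thresholds $\nu_0$ and $\delta_0$, or decided the borderline case $\inf(c^2-2\epsilon a)=0$. Spatially uniform leakage, which changes the mean depth, needs a separate treatment, as do variable bathymetry and a second horizontal dimension.

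\begin{thebibliography}{99}
\bibitem{kdv} D. J. Korteweg and G. de Vries, Philos. Mag. {\bf 39}, 422 (1895).
\bibitem{wu} T. Y. Wu, J. Fluid Mech. {\bf 184}, 75 (1987).
\bibitem{mj} A. Mukherjee and M. S. Janaki, \emph{Phase modulated solitary waves controlled by bottom boundary condition}, arXiv:1404.2061.
\bibitem{mjk} A. Mukherjee, M. S. Janaki and A. Kundu, \emph{Controlling near shore nonlinear surging waves through bottom boundary conditions}, arXiv:1605.08073.
\bibitem{es} A. Ermakov and Y. Stepanyants, Chaos {\bf 29}, 013117 (2019).
\bibitem{ndz} H. Nersisyan, D. Dutykh and E. Zuazua, \emph{Generation of two-dimensional water waves by moving bottom disturbances}, arXiv:1211.3825.
\bibitem{iguchi} T. Iguchi, Kyushu J. Math. {\bf 60}, 267 (2006).
\bibitem{abh} T. Alazard, P. Baldi and D. Han-Kwan, \emph{Control of water waves}, arXiv:1501.06366.
\bibitem{zhu} H. Zhu, \emph{Control of three dimensional water waves}, arXiv:1712.06130.
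\bibitem{hp} E. Haus and S. Pasquali, \emph{Controllability for 2D water waves: effects of bottom topography and constant vorticity}, arXiv:2609.09014.
\bibitem{fl} M. Fontelos and J. L\'opez-R\'ios, \emph{Controllability of surface gravity waves and the sloshing problem}, arXiv:2106.00160.
\bibitem{wl} J. V. Wehausen and E. V. Laitone, \emph{Surface Waves}, Handbuch der Physik, Vol. 9 (Springer, Berlin, 1960).
\bibitem{john} F. John, Comm. Pure Appl. Math. {\bf 6}, 497 (1953).
\bibitem{lh} M. S. Longuet-Higgins, Proc. R. Soc. Lond. A {\bf 371}, 441 (1980).
\bibitem{hamilton} R. S. Hamilton, Bull. Amer. Math. Soc. (N.S.) {\bf 7}, 65 (1982).
\bibitem{gromov} M. Gromov, \emph{Partial Differential Relations} (Springer, Berlin, 1986).
\bibitem{lannes} D. Lannes, J. Amer. Math. Soc. {\bf 18}, 605 (2005).
\bibitem{cs} W. Craig and C. Sulem, J. Comput. Phys. {\bf 108}, 73 (1993).
\bibitem{survey} S. V. Haziot, V. M. Hur, W. Strauss, J. F. Toland, E. Wahl\'en, S. Walsh and M. H. Wheeler, \emph{Traveling water waves -- the ebb and flow of two centuries}, arXiv:2109.09208.
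\end{thebibliography}

\end{document}
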